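\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}[assumption]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[assumption]{Definition}

\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}

\title{Holding Compliance Fixed:\\
A Short Proof of the Safe--Vulnerable Composition Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the tax-composition theorem of Lukyanov and
Ly (2026). In their economy an opportunistic executive can seize part of
after-tax capital income. At a regular mixing equilibrium, a revenue-neutral
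shift from labor to capital taxation makes seizure less likely if the labor
tax is below its fixed-wage revenue peak. We study instead the reform that
leaves compliance unchanged. Along it, capital and its after-tax income are
constant, so revenue depends on labor alone. A single determinant measures
both the revenue effect of this reform and the compliance effect of the
revenue-neutral one. The theorem follows, with its exact formula and under its
original assumptions, without evaluating either total revenue derivative. The
argument also explains why the elasticity of substitution is absent from the
sign.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A treasury that cannot stop the executive from expropriating investors can
still influence how much there is to take. It may, for example, tax capital
more heavily and return the proceeds through a lower tax on labor.
\citet{LukyanovLy2026} show that, at a regular equilibrium in which the
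executive randomizes, this reform makes expropriation less likely if the labor
tax is below the peak of its Laffer curve at a fixed wage. Yet the wage in
their economy is not fixed, and neither are investment and the return to
capital. Why should a fixed-wage condition settle the matter?

Their proof reaches the condition by following every response. It inverts the
factor-supply system, forms eight response coefficients, and computes the
effect of each tax on compliance and on revenue. When these four derivatives
are combined, many terms cancel, and two identities among the coefficients
reduce the remainder to the labor-tax condition.

This paper avoids that calculation by examining a different reform. Let the
two taxes move so that \emph{compliance} stays constant. The executive must
remain indifferent, which fixes after-tax capital income. Investors then
supply the same capital as before. Only labor moves, and the change in revenue
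is its marginal product less the change in the net wage bill. This difference
is the fixed-wage Laffer expression.

The two reforms are linked by an elementary identity. Write \(Q_K,Q_L\) for
the effects of the two taxes on log compliance and \(\cR_K,\cR_L\) for their
effects on revenue. The number
\[
 Q_K\cR_L-Q_L\cR_K
\]
is the change in log compliance in the revenue-neutral direction
\((\cR_L,-\cR_K)\). It is also the change in revenue in the compliance-neutral
direction \((-Q_L,Q_K)\). Read in the second way, it can be evaluated from
\(Q_K\) alone. The other three derivatives are never computed.

\subsection{Related literature}

The model and the theorem belong to \citet[Theorem 4.1]{LukyanovLy2026}, who
build on the reputation models of \citet{Phelan2006} and \citet{Lu2013}. Theirs
is the only earlier proof known to us. Several of our ingredients also occur
in their paper. They compute \(Q_K\) at the start of their proof. They derive
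the two relations in \eqref{eq:reduced} below after the theorem, in order to
study investment and surplus (their Proposition 4.3 and the proof of their
Corollary 4.4). Their Section 5 writes revenue as output less net factor
payments under full compliance. We derive each of these facts again. Our
contribution is to apply them to the compliance-neutral reform, which removes
the main computation from the proof.

Replacing net prices by marginal supply costs is the primal approach to
taxation \citep{AtkinsonStiglitz1980,LucasStokey1983}. Comparing two taxes by
their effects on a target per unit of revenue is standard in the theory of
marginal reform \citep{AhmadStern1984}, and we claim no novelty for the
determinant identity. In environmental taxation, \citet{HaibaraOhta2011}
likewise set a revenue-neutral reform beside one that holds the target,
emissions, constant. The absence of the substitution elasticity from the sign
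recalls the tax rules of \citet{DiamondMirrlees1971}, which involve producer
prices but not their responses.

Section \ref{sec:model} recalls the economy, and Section \ref{sec:regular}
defines regularity. Section \ref{sec:composition} states and interprets the
theorem. Section \ref{sec:scope} records what the argument relies on. The
appendix contains the whole proof.

\section{The model}
\label{sec:model}

We keep the assumptions and notation of \citet{LukyanovLy2026}, leaving out the
welfare criterion, which plays no part in the theorem.

\subsection{Production and factor supply}

\begin{assumption}
\label{ass:primitives}
Output is \(Y=F(K,L)\), where \(F\) is \(C^2\), strictly increasing, concave
and strictly quasiconcave on \(\mathbb R_{++}^2\), with constant returns.
Factors earn \(r=F_K\) and \(w=F_L\). At the allocations considered, the
capital share \(\theta=rK/Y\) lies in \((0,1)\) and the elasticity of
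substitution \(\sigma\) lies in \((0,\infty)\). Price-taking households with
quasilinear utility bear the cost \(\Psi_K(K)+\Psi_L(L)\), where each
\(\Psi_i\) is \(C^2\) with \(\Psi_i'>0\) and \(\Psi_i''>0\).
\end{assumption}

The supply elasticities \(\varepsilon_i=\Psi_i'(i)/[i\Psi_i''(i)]\),
\(i\in\{K,L\}\), are positive and need not be constant.

\subsection{Taxes, seizure, and reputation}

A fiscal authority sets rates \((\tau_K,\tau_L)\in[0,1)^2\). It collects
\(R=\tau_KrK+\tau_LwL\) and must finance an expenditure \(G>0\). Put
\(x=1-\tau_K\) and \(y=1-\tau_L\).

After taxes are paid, an executive may seize a fraction \(\xi\in(0,1]\) of net
capital income \(xrK\). With prior probability \(p\in(0,1)\) it is a committed
type that never does so. Otherwise it is an opportunist with discount factor
\(\beta_O\in(0,1)\). If \(q\) is the overall probability of compliance,
investors expect to keep the share \(m(q)=1-\xi(1-q)\) of their net income.

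The executive's reputation becomes \(p/q\) if it complies and zero if it
seizes. A reputation \(z>0\) is worth \(\Delta(z)>0\) more to the opportunist
than a reputation of zero, where \(\Delta\) is \(C^1\) and \(\Delta'>0\). When
the opportunist randomizes, the two supply conditions and its indifference
condition are
\begin{equation}
 \Psi_K'(K)=m(q)xr,
 \qquad
 \Psi_L'(L)=yw,
 \qquad
 \xi xrK=\beta_O\Delta(p/q).
 \label{eq:equilibrium}
\end{equation}
A \emph{mixing point} is a solution of \eqref{eq:equilibrium} with \(K,L>0\),
\(p<q<1\) and \(R=G\). The parameters \(p,\xi,\beta_O\) and the function
\(\Delta\) stay fixed throughout.

\section{Regular mixing points}
\label{sec:regular}

Write \(\wh a=d\log a\). By the definition of \(\sigma\), we have
\(\wh w-\wh r=(\wh K-\wh L)/\sigma\). Differentiating Euler's identity
\(Y=rK+wL\) gives \(\theta\wh r+(1-\theta)\wh w=0\). Hence
\begin{equation}
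 \wh r=-\frac{1-\theta}{\sigma}(\wh K-\wh L),
 \qquad
 \wh w=\frac{\theta}{\sigma}(\wh K-\wh L).
 \label{eq:prices}
\end{equation}

The statement of the theorem involves the elasticities
\(\zeta=qm'(q)/m(q)\) and \(\eta=z\Delta'(z)/\Delta(z)\), the latter taken at
\(z=p/q\). It also involves the constants \(\cD\) and \(A\) given by
\begin{equation}
 h=1+\frac{\varepsilon_L\theta}{\sigma},
 \qquad
 \cD=h+\frac{\varepsilon_K(1-\theta)}{\sigma},
 \qquad
 A=\frac{(1+\varepsilon_K)h}{\cD}-1.
 \label{eq:constants}
\end{equation}
These are the \(\cD\) and \(A\) of Lukyanov and Ly, written with the
abbreviation \(h\). We use \eqref{eq:constants} only as a definition.

Lukyanov and Ly work on a selected differentiable branch of solutions. Step 1
of the proof shows in passing that, when \(A\zeta+\eta\neq0\), the system
\eqref{eq:equilibrium} locally determines \((K,L,q)\) as a unique \(C^1\)
function of the two tax rates. This function is therefore the selected branch.
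Let \(\cR_K\) and \(\cR_L\) be the derivatives of \(R\) along it with respect
to \(\tau_K\) and \(\tau_L\).

\begin{definition}
\label{def:regular}
A mixing point is \emph{regular} if \(A\zeta+\eta>0\), \(\cR_K>0\) and
\(\cR_L>0\).
\end{definition}

\section{The composition theorem}
\label{sec:composition}

Suppose the authority raises the capital tax and lets the labor tax adjust to
keep the budget balanced. The response of compliance is as follows.

\begin{theorem}[\citealp{LukyanovLy2026}]
\label{thm:main}
Every regular mixing point satisfies
\begin{equation}
 \left.\frac{d\log q}{d\tau_K}\right|_{R=G}
 =
 \frac{(1+\varepsilon_K)(1-\theta)\,[1-(1+\varepsilon_L)\tau_L]}
 {\cD\,(A\zeta+\eta)\,xy\,(\cR_L/Y)}.
 \label{eq:main}
\end{equation}
In particular, this derivative has the sign of
\(1-(1+\varepsilon_L)\tau_L\). When \(0<\tau_L<1/(1+\varepsilon_L)\), every
sufficiently small revenue-neutral rise in \(\tau_K\) is feasible, lowers
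\(\tau_L\), and strictly increases \(q\). When \(\tau_L=0\), the formula holds
on the budget contour extended to negative labor taxes, but a rise in
\(\tau_K\) along that contour violates the constraint \(\tau_L\geq0\).
\end{theorem}

\subsection{Why the fixed-wage threshold appears}

The first and third conditions in \eqref{eq:equilibrium} imply
\[
 xrK=\frac{\beta_O\Delta(p/q)}{\xi},
 \qquad
 K\Psi_K'(K)=m(q)\,\frac{\beta_O\Delta(p/q)}{\xi}.
\]
Since \(K\Psi_K'(K)\) is strictly increasing, compliance determines both the
capital stock and its net income. At given compliance, then, the treasury
receives all of output after a fixed payment to capital and the net wage bill
\(L\Psi_L'(L)\). It is in the position of a monopsonist in the labor market. A
further unit of labor brings it \(w\) and costs it \((1+1/\varepsilon_L)yw\).
Discouraging labor raises revenue when the cost is the larger of the two, that
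is, when \(\tau_L<1/(1+\varepsilon_L)\).

Technology enters this comparison only through the current marginal product
\(w\), so the threshold is the same as it would be at a fixed wage, whatever
the value of \(\sigma\). Capital does not move, so \(\varepsilon_K\) is absent
as well. Finally, a tax change that gains revenue at constant compliance can
be turned into one that changes compliance at constant revenue. The
determinant in the introduction makes that conversion.

\section{Scope of the argument}
\label{sec:scope}

The derivation of \eqref{eq:main} needs only \(A\zeta+\eta\neq0\) and
\(\cR_L\neq0\). The positivity of these two quantities signs the denominator,
and \(\cR_K>0\) ensures that the compensating change in the labor tax is a
cut.

The safety of labor income is used in an essential way. If wages could also be
seized, indifference would fix only a weighted sum of the two net incomes, and
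a compliance-neutral reform would generally move capital. Like the original
theorem, the result is local and does not compare different compliance
regimes.

\section{Conclusion}

Why does a fixed-wage condition govern a reform that changes the wage? The
effect of a revenue-neutral reform on compliance can be read from the effect of
a compliance-neutral reform on revenue. The second reform leaves capital and
its net income in place, and the treasury faces an ordinary Laffer problem in
labor alone.

\appendix

\section{Proof of the composition theorem}
\label{app:proof}

We consider a change in the capital tax alone, then a change that preserves
compliance, and then combine them. Let \(Q_K\) and \(Q_L\) denote the
derivatives of \(\log q\) with respect to \(\tau_K\) and \(\tau_L\) along the
branch.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The logarithmic differentials of \eqref{eq:equilibrium} are
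\begin{equation}
 \wh K=\varepsilon_K(\zeta\wh q+\wh x+\wh r),
 \qquad
 \wh L=\varepsilon_L(\wh y+\wh w),
 \qquad
 \wh x+\wh r+\wh K=-\eta\wh q.
 \label{eq:linear}
\end{equation}
Eliminate \(\wh x+\wh r\) between the first and third equations, and insert
\(\varepsilon_L\wh w=(h-1)(\wh K-\wh L)\) from \eqref{eq:prices} in the second:
\begin{equation}
 (1+\varepsilon_K)\wh K=\varepsilon_K(\zeta-\eta)\wh q,
 \qquad
 h(\wh K-\wh L)=\wh K-\varepsilon_L\wh y.
 \label{eq:reduced}
\end{equation}

\emph{Step 1: a fixed labor tax.}
Let \(\wh y=0\). Then \(\wh K-\wh L=\wh K/h\), so
\(\wh r=-(1-\theta)\wh K/(\sigma h)\), and the first equation of
\eqref{eq:linear} becomes
\(\wh K=\varepsilon_K(h/\cD)(\zeta\wh q+\wh x)\). The first equation of
\eqref{eq:reduced} now reads
\((A+1)(\zeta\wh q+\wh x)=(\zeta-\eta)\wh q\), or
\begin{equation}
 (A\zeta+\eta)\wh q=-(A+1)\wh x.
 \label{eq:capital-tax}
\end{equation}
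In particular, \(\wh x=\wh y=0\) forces \(\wh q=0\), and then
\(\wh K=\wh L=0\) by \eqref{eq:reduced}. The implicit function theorem
therefore gives a locally unique \(C^1\) branch on an open set of tax rates in
\(\mathbb R^2\), even if an initial rate is zero. Since
\(\wh x=-d\tau_K/x\), equations \eqref{eq:capital-tax} and
\eqref{eq:constants} give
\begin{equation}
 Q_K=\frac{(1+\varepsilon_K)h}{\cD(A\zeta+\eta)x}.
 \label{eq:QK}
\end{equation}

\emph{Step 2: fixed compliance.}
Let \(\wh q=0\). Then \(d(xrK)=0\) by \eqref{eq:linear}, while
\eqref{eq:reduced} gives \(\wh K=0\) and
\(\wh L=\varepsilon_L\wh y/h=-\varepsilon_L\,d\tau_L/(hy)\). By Euler's
identity and the labor-supply condition, \(R=F(K,L)-xrK-L\Psi_L'(L)\). Hence
\begin{equation}
 dR
 =\Bigl[w-\Bigl(1+\frac1{\varepsilon_L}\Bigr)yw\Bigr]dL
 =\frac{wL\,[1-(1+\varepsilon_L)\tau_L]}{hy}\,d\tau_L.
 \label{eq:revenue}
\end{equation}

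\emph{Step 3: exchanging the two reforms.}
Since \(\cR_L>0\), the contour \(R=G\) is locally a \(C^1\) graph with slope
\(d\tau_L/d\tau_K=-\cR_K/\cR_L\). Thus
\[
 \cR_L\left.\frac{d\log q}{d\tau_K}\right|_{R=G}=Q_K\cR_L-Q_L\cR_K.
\]
The right-hand side is \(dR\) in the direction
\((d\tau_K,d\tau_L)=(-Q_L,Q_K)\). In that direction
\(\wh q=-Q_KQ_L+Q_LQ_K=0\), so \eqref{eq:revenue} applies with
\(d\tau_L=Q_K\):
\[
 \cR_L\left.\frac{d\log q}{d\tau_K}\right|_{R=G}
 =\frac{wL\,[1-(1+\varepsilon_L)\tau_L]}{hy}\,Q_K.
\]
With \eqref{eq:QK} and \(wL=(1-\theta)Y\), this is \eqref{eq:main}.

At a regular point, every factor in \eqref{eq:main} other than
\(1-(1+\varepsilon_L)\tau_L\) is positive, and the contour slopes strictly
downward. If \(\tau_L>0\), a small rise in \(\tau_K\) along it keeps both rates
in \([0,1)\) and \(q\) in \((p,1)\), and so is feasible. If also
\(\tau_L<1/(1+\varepsilon_L)\), the derivative is positive and \(q\) strictly
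increases. If \(\tau_L=0\), the calculation is unchanged, but the same movement
makes \(\tau_L\) negative.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Ahmad and Stern(1984)]{AhmadStern1984}
Ahmad, E. and Stern, N. (1984).
The theory of reform and Indian indirect taxes.
\textit{Journal of Public Economics} 25(3), 259--298.

\bibitem[Atkinson and Stiglitz(1980)]{AtkinsonStiglitz1980}
Atkinson, A. B. and Stiglitz, J. E. (1980).
\textit{Lectures on Public Economics}. McGraw-Hill.

\bibitem[Diamond and Mirrlees(1971)]{DiamondMirrlees1971}
Diamond, P. A. and Mirrlees, J. A. (1971).
Optimal taxation and public production II: Tax rules.
\textit{American Economic Review} 61(3), 261--278.

\bibitem[Haibara and Ohta(2011)]{HaibaraOhta2011}
Haibara, T. and Ohta, H. (2011).
A new proposal of ecological tax reform.
GSICS Working Paper 24, Kobe University.

\bibitem[Lu(2013)]{Lu2013}
Lu, Y. K. (2013).
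Optimal policy with credibility concerns.
\textit{Journal of Economic Theory} 148(5), 2007--2032.

\bibitem[Lucas and Stokey(1983)]{LucasStokey1983}
Lucas, R. E., Jr. and Stokey, N. L. (1983).
Optimal fiscal and monetary policy in an economy without capital.
\textit{Journal of Monetary Economics} 12(1), 55--93.

\bibitem[Lukyanov and Ly(2026)]{LukyanovLy2026}
Lukyanov, G. and Ly, H. (2026).
Taxing capital to protect it.
Working paper, September 2026. arXiv:2609.19764.

\bibitem[Phelan(2006)]{Phelan2006}
Phelan, C. (2006).
Public trust and government betrayal.
\textit{Journal of Economic Theory} 130(1), 27--43.

\end{thebibliography}
\end{document}
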